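\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\power}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Delta Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that less than one supercompact cardinal suffices for the Magidor--Shelah theorem that, consistently, every almost free abelian group of size $\aleph_{\omega^2+1}$ is free.
\end{abstract}
\maketitle

\section{Introduction}

An uncountable abelian group is \emph{almost free} if all of its subgroups of smaller cardinality are free. Whether such a group must be free is one of the basic compactness problems in set theory. The answer is positive at singular cardinals \cite{Shelah1975}, while $\ZFC$ provides a counterexample at every uncountable regular cardinal below $\aleph_{\omega^2}$ \cite{MagidorShelah1994}. So the first uncountable regular cardinal at which compactness can hold is $\aleph_{\omega^2+1}$. Magidor and Shelah obtained it there from a strong form of stationary reflection.

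\begin{definition}[Magidor--Shelah]
Let $\mu<\lambda$ be cardinals with $\lambda$ regular. $\Delta_{\mu,\lambda}$ is the following assertion. For every stationary $S\subseteq\{\alpha<\lambda\mid\cf\alpha<\mu\}$ and every algebra on $\lambda$ with fewer than $\mu$ operations, there is a subalgebra $\sigma$ such that the order type of $\sigma$ is a regular cardinal below $\mu$ and $S\cap\sigma$ is stationary in $\sup\sigma$.
\end{definition}

\begin{fact}[\cite{MagidorShelah1994}]\label{fact: freeness}
Suppose that $\mu$ is singular and $\Delta_{\mu,\mu^+}$ holds. Then every almost free abelian group of size $\mu^+$ is free. Moreover, a family of $\mu^+$ countable sets has an injective choice function provided that each of its smaller subfamilies has one.
\end{fact}

Further consequences, for graphs and for topological spaces, are surveyed in \cite{Honzik2025}. Our subject is the consistency strength of these statements.

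\begin{theorem}[Magidor--Shelah, \cite{MagidorShelah1994}]
$\GCH+\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ is consistent relative to infinitely many supercompact cardinals.
\end{theorem}

Later models of the principle, which add the tree property \cite{FontanellaMagidor2017} or $\square(\aleph_{\omega^2+1})$ \cite{FontanellaHayut2016}, start from the same hypothesis. As far as we know, it has been open whether finitely many supercompact cardinals suffice, either for the principle or for its consequence about groups. We show that not even one is needed.

\begin{theorem}\label{theorem: main}
Suppose that $\ZFC+\GCH$ is consistent with the existence of a cardinal $\kappa$ which is $\kappa^{+\omega+1}$-supercompact. Then $\ZFC+\GCH$ is consistent with $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$, and hence with the freeness of all almost free abelian groups of size $\aleph_{\omega^2+1}$.
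\end{theorem}

The hypothesis has strictly lower consistency strength than a supercompact cardinal. Indeed, $\GCH$ can be forced while preserving a supercompact $\delta$ \cite{Menas1976}, and then $V_\delta$ has a proper class of cardinals $\kappa$ as in the theorem.

For ordinary stationary reflection, reductions of this kind are known. Hayut and Unger \cite{HayutUnger2020} obtained reflection at $\aleph_{\omega+1}$ from a $\kappa^+$-$\Pi^1_1$-subcompact cardinal, and Oren \cite{Oren2026} obtained countable simultaneous reflection at $\aleph_{\omega_1+1}$ from a $\kappa^+$-supercompact cardinal. Both constructions singularize an inaccessible cardinal $\kappa$ and preserve its successor. In any such extension the weak square $\square^*_\kappa$ holds, and therefore $\Delta_{\kappa,\kappa^+}$ fails, see \cite{FontanellaHayut2016}.

We replace infinitely many supercompact cardinals in one model by one partially supercompact cardinal in each of infinitely many models. We build models $P_0\supseteq P_1\supseteq\dots\supseteq W$ and cardinals $\kappa_0<\kappa_1<\cdots$ of $W$, with supremum $\mu$, such that $\kappa_n$ is $\mu^+$-supercompact in $P_n$. All of these models have the same $\mu^+$, and every stationary subset of $\mu^+$ in $W$ is stationary in some $P_n$. This is enough to carry out a version of the Magidor--Shelah collapse.

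The models $P_n$ come from the iterated ultrapower associated with the forcing of Gitik and Sharon \cite{GitikSharon2008}, which was studied by Hayut \cite{Hayut2023}. In order to control stationary sets we use a technique from \cite{HayutUnger2020}: a generic club is adjoined to the limit model together with all of its images under the iteration maps. Our ultrapowers have unbounded width below $\mu$, so the main point is to show that the club shooting poset is distributive enough for all of them. A second iterated ultrapower, whose measures are chosen after the club, selects the cardinals which survive the collapse.

Section \ref{section: iterations} contains the facts about iterated ultrapowers that we need. Section \ref{section: supercompact} deals with indestructibility and reflection at a single $\kappa^{+\omega+1}$-supercompact cardinal. Theorem \ref{theorem: main} is proved in Section \ref{section: delta}.

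\section{Iterated ultrapowers}\label{section: iterations}

Inner models are assumed to satisfy $\ZFC$ and to be definable from parameters. If $M$ is an inner model and $x\subseteq M$ is a set, then $M[x]$ denotes the least inner model which includes $M$ and contains $x$. It is the union of the models $L[a,x]$, where $a\in M$ is a set of ordinals coding a large rank initial segment of $M$. We do not assume that $x$ is generic. An $\omega$-sequence of subsets of $M$ is treated as a subset of $\omega\times M$.

An inner model $N$ of $M$ is \emph{closed under $\rho$-sequences in $M$} if every function from $\rho$ to $N$ which lies in $M$ lies in $N$. It is enough to check this for functions into the ordinals. So if it holds for $N$, then it holds for every inner model of $M$ which includes $N$. We write $f[x]$ for the pointwise image of $x$ under a map $f$.

\begin{definition}\label{definition: iteration}
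A \emph{diagonal iteration} of $M_0$ is given by a sequence $\langle\mathcal U_n\mid n<\omega\rangle\in M_0$ with the following properties. In $M_n$, $\mathcal U_n$ is a normal fine measure on $\power_{\kappa_n}(\rho_n)$, $M_{n+1}=\Ult(M_n,\mathcal U_n)$, and $\kappa_n\leq\rho_n<\kappa_{n+1}$.
\end{definition}

A normal measure on $\kappa_n$ is regarded as the case $\rho_n=\kappa_n$. The direct limit $M_\omega$ is well founded, see \cite[Chapter 19]{Jech2003}. We write $j_{m,n}\colon M_m\to M_n$ for the iteration maps, where $m\leq n\leq\omega$, and $j_n$ for $j_{0,n}$. Since $\rho_n$ is below the critical point of $j_{n+1,\omega}$,
\[z_n:=j_{n,\omega}[\rho_n]=j_{n+1,\omega}\big(j_{n,n+1}[\rho_n]\big)\in M_\omega.\]
Let $M^*=M_\omega[\langle z_n\mid n<\omega\rangle]$. The next lemma is a standard part of the analysis of iterated ultrapowers which goes back to Bukovsk\'y \cite{Bukovsky1977} and Dehornoy \cite{Dehornoy1978}.

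\begin{lemma}\label{lemma: closure}
For every $n$, $M^*$ is an inner model of $M_n$ which is closed under $\rho_n$-sequences in $M_n$.
\end{lemma}
\begin{proof}
Since $M_n$ is closed under $\omega$-sequences in $M_0$, it contains $\langle\mathcal U_k\mid k\geq n\rangle$. So it can define $M_\omega$, $j_{n,\omega}$ and $\langle z_k\mid k\geq n\rangle$. The remaining $z_k$ lie in $M_\omega$, so $M_n$ can define $M^*$.

Let $\langle\alpha_\xi\mid\xi<\rho_n\rangle\in M_n$ be a sequence of ordinals. In $M_n$, choose $f_\xi$ and $k_\xi\geq n$ such that $\alpha_\xi=j_{n,\omega}(f_\xi)(z_n,\dots,z_{k_\xi})$. Composing $j_{n,\omega}(\langle(f_\xi,k_\xi)\mid\xi<\rho_n\rangle)$ with the increasing enumeration of $z_n$, we see that $\langle(j_{n,\omega}(f_\xi),k_\xi)\mid\xi<\rho_n\rangle\in M_\omega$. Hence $\langle\alpha_\xi\mid\xi<\rho_n\rangle\in M^*$.
\end{proof}

We will move clubs into the limit model as in \cite{HayutUnger2020}. In the following lemma the case $P_n=M_n$ is allowed.

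\begin{lemma}\label{lemma: clubs}
Let $\mu=\sup_n\kappa_n$ and let $\lambda>\mu$ satisfy $j_\omega(\lambda)=\lambda$. Suppose that for each $n$, $M_n$ is an inner model of a model $P_n$ in which $\lambda$ is regular, and that $j_{n,\omega}$ has been extended to an elementary embedding of $P_n$ into a transitive model. Let $C_n\in P_n$ be club in $\lambda$, and let
\[C_n'=\{\beta\in C_n\mid\beta\text{ is a limit ordinal and }j_{n,\omega}[\beta]\subseteq\beta\}.\]
Then each $j_{n,\omega}(C_n')$ is club in $\lambda$. If $\alpha\in\bigcap_nj_{n,\omega}(C_n')$ and $\cf^{M_\omega}\alpha<\mu$, then $\alpha\in C_n$ for all large $n$.
\end{lemma}
\begin{proof}
All of the iteration maps fix $\lambda$, so $C_n'$ and its image are club in $\lambda$. Given $\alpha$, let $n$ be so large that $\cf^{M_\omega}\alpha<\kappa_n$ and $\alpha=j_{n,\omega}(\beta)$ for some $\beta$. Then $\beta\in C_n'$ and $\cf^{M_n}\beta<\kappa_n$. Thus $\alpha=\sup j_{n,\omega}[\beta]=\beta\in C_n$.
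\end{proof}

\subsection{Generic filters over ultrapowers}
A poset is $\rho^+$-closed if its decreasing sequences of length at most $\rho$ have lower bounds. By a \emph{projection} we mean an order preserving map $\pi\colon\mathbb Q\to\mathbb X$ with dense range, such that whenever $x\leq\pi(q)$ there is $q'\leq q$ with $\pi(q')\leq x$. For example, the inclusion of a dense subset is a projection.

\begin{definition}
A poset $\mathbb X$ is a \emph{$\rho$-quotient} if there is a projection from a $\rho^+$-closed poset to $\mathbb X$.
\end{definition}

A $\rho$-quotient adds no $\rho$-sequences of ordinals, and the product of two $\rho$-quotients is a $\rho$-quotient. The property also survives ultrapowers, even those which are not closed under $\rho$-sequences.

\begin{lemma}\label{lemma: quotient}
Let $i\colon V\to N$ be the ultrapower by a countably complete ultrafilter $\mathcal U$ on a set $I$. If $\mathbb Y$ is a $\rho$-quotient, then $i(\mathbb Y)$ is a $\rho$-quotient in $V$.
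\end{lemma}
\begin{proof}
Let $\tau\colon\mathbb R\to\mathbb Y$ be a projection from a $\rho^+$-closed poset. The poset $\mathbb R^I$, ordered pointwise, is $\rho^+$-closed. Working at each coordinate, we see that $f\mapsto[\tau\circ f]_{\mathcal U}$ is a projection from $\mathbb R^I$ to $i(\mathbb Y)$.
\end{proof}

The next lemma is a variant of an observation of Woodin about normal measures and closed posets \cite[Fact 2]{Cummings1992}, which is used for the same purpose in \cite{HayutUnger2020}.

\begin{lemma}\label{lemma: mutual genericity}
Let $i\colon V\to N$ be the ultrapower by a countably complete uniform ultrafilter $\mathcal U$ on a cardinal $\rho$. Let $\mathbb X$ and $\mathbb Y$ be $\rho$-quotients, let $\mathbb P=\mathbb X\times i(\mathbb Y)$, and let $G=X\times Y$ be $V$-generic for $\mathbb P$. Let $i(G)$ be the filter generated by $i[G]$. Then $i(G)\times Y$ is $N$-generic for $i(\mathbb P)\times i(\mathbb Y)$.
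\end{lemma}
\begin{proof}
Fix projections $\pi\colon\mathbb Q\to\mathbb X$ and $\tau\colon\mathbb R\to\mathbb Y$ from $\rho^+$-closed posets. Then $\Pi(q,f)=(\pi(q),[\tau\circ f]_{\mathcal U})$ is a projection from $\mathbb Q\times\mathbb R^\rho$ to $\mathbb P$.

Let $O\in N$ be a dense open subset of $i(\mathbb P\times\mathbb Y)$, represented by a sequence $\langle O_\xi\mid\xi<\rho\rangle$ of dense open subsets of $\mathbb P\times\mathbb Y$. It suffices to show that below any $p_0\in\mathbb P$ there is $p=(x,y)$ with $(i(p),y)\in O$.

We build a decreasing sequence $\langle(q_\xi,f_\xi)\mid\xi\leq\rho\rangle$ in $\mathbb Q\times\mathbb R^\rho$, starting with $\Pi(q_0,f_0)\leq p_0$ and taking lower bounds at limits. Given $(q_\xi,f_\xi)$, choose an extension $(q_{\xi+1},f_{\xi+1})$ of it and a condition $r_\xi\leq f_\xi(\xi)$ such that
\[\big(\Pi(q_{\xi+1},f_{\xi+1}),\tau(r_\xi)\big)\in O_\xi.\]
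This is possible because $\Pi\times\tau$ is a projection.

Let $x=\pi(q_\rho)$, $y=[\xi\mapsto\tau(r_\xi)]_{\mathcal U}$ and $p=(x,y)$. If $\zeta\leq\xi<\rho$, then $r_\xi\leq f_\xi(\xi)\leq f_\zeta(\xi)$. Since $\mathcal U$ is uniform, it follows that $p\leq\Pi(q_\zeta,f_\zeta)$ for every $\zeta<\rho$. So $p\leq p_0$ and $(p,\tau(r_\xi))\in O_\xi$ for every $\xi$. By \L o\'s's theorem, $(i(p),y)\in O$.
\end{proof}

\section{Partially supercompact cardinals}\label{section: supercompact}

Throughout this section we assume that $\GCH$ holds, $\lambda=\kappa^{+\omega+1}$, and $j\colon V\to M$ is the ultrapower by a normal fine measure on $\power_\kappa(\lambda)$. We begin with a routine application of the lottery preparation \cite{Hamkins2000}.

\begin{lemma}\label{lemma: indestructible}
There is a generic extension with the same cardinals, satisfying $\GCH$, in which $\kappa$ is $\lambda$-supercompact and remains so after any $\kappa$-directed closed forcing of size at most $\lambda$ which adds no $\kappa^{+\omega}$-sequences of ordinals.
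\end{lemma}
\begin{proof}
Let $\mathbb P$ be the following Easton support iteration of length $\kappa$. At an inaccessible $\delta$ we force with the lottery sum of all $\delta$-directed closed posets on subsets of $\delta^{+\omega+1}$ which add no $\delta^{+\omega}$-sequences of ordinals. Each of these posets preserves cardinals and $\GCH$, and by the usual factoring argument so does $\mathbb P$.

Let $G\subseteq\mathbb P$ be generic, let $\mathbb X\in V[G]$ be a poset as in the statement, possibly trivial, and let $X\subseteq\mathbb X$ be generic. We may assume that the universe of $\mathbb X$ is a subset of $\lambda$. The models $M[G]$ and $M[G][X]$ are closed under $\lambda$-sequences in $V[G]$ and $V[G][X]$ respectively. In particular, $\mathbb X$ appears in the lottery at stage $\kappa$ of $j(\mathbb P)$.

Below the condition which selects $\mathbb X$, the rest of $j(\mathbb P)$ is $\lambda^+$-closed. Since $|j(\lambda^+)|=\lambda^+$, we can build an $M[G][X]$-generic filter for it in $V[G][X]$ and lift $j$ to $V[G]$. Now $j[X]\in M[j(G)]$ is a directed subset of $j(\mathbb X)$ of size less than $j(\kappa)$, so it has a lower bound. By the same count we build an $M[j(G)]$-generic filter below this bound. Thus $j$ lifts to $V[G][X]$, definably in that model.
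\end{proof}

Let $D=\{A\subseteq\kappa\mid\kappa\in j(A)\}$ be the derived normal measure, let $i\colon V\to N$ be its ultrapower, and let $k\colon N\to M$ be the factor map. Put
\[\bar\lambda=(\kappa^{+\omega+1})^N,\qquad\mathbb L=\Col(\bar\lambda^+,{<}i(\kappa))^N.\]
The map $k$ fixes every ordinal $\leq\kappa$, so $k(\bar\lambda)=\lambda$. The poset $\mathbb L$ is $\kappa^+$-closed in $V$, it has $i(\kappa)$ maximal antichains in $N$, and $|i(\kappa)|=\kappa^+$. So every condition of $\mathbb L$ belongs to an $N$-generic filter which lies in $V$.

The following lemma is an ultrapower form of the reflection argument in \cite{MagidorShelah1994}.

\begin{lemma}\label{lemma: local reflection}
Let $T\in N$ be a subset of $\lambda$ which, in $V$, is stationary and consists of limit ordinals of cofinality less than $\kappa$. Let $\mathbb C\in N$ be a poset of size at most $\kappa$. Then the following holds in every generic extension of $N$ by $\mathbb C\times\mathbb L$. The cardinal $\bar\lambda$ is regular, and every algebra on $\lambda$ with at most $\kappa$ operations has a subalgebra $\sigma\in N$ of order type $\bar\lambda$ such that $T\cap\sigma$ is stationary in $\sup\sigma$.
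\end{lemma}
\begin{proof}
Over $N$, the poset $\mathbb L$ adds no subsets of $\bar\lambda$, and $|\mathbb C|<\bar\lambda$. So $\mathbb C\times\mathbb L$ preserves the regularity of $\bar\lambda$ and the stationary subsets of ordinals of cofinality $\bar\lambda$. Let $\dot F\in N$ be a name for a function from $\kappa\times\lambda^{<\omega}$ to $\lambda$, and let $p\in\mathbb L$. It suffices to prove the following statement in $N$.
\begin{quote}
There are $q\leq p$ and $\sigma\subseteq\lambda$ of order type $\bar\lambda$ such that $T\cap\sigma$ is stationary in $\sup\sigma$ and $(1,q)\Vdash\dot F[\kappa\times\sigma^{<\omega}]\subseteq\sigma$.
\end{quote}
We verify the image of this statement under $k$. Let $L\in V$ be an $N$-generic filter for $\mathbb L$ with $p\in L$, and let
\[q=\bigcup k[L],\qquad\sigma=k[\lambda].\]
Since $|L|=\kappa^+$ and $M$ is closed under $\lambda$-sequences, $q$ is a condition below $k(p)$ in $k(\mathbb L)=\Col(\lambda^+,{<}j(\kappa))^M$. Also $\sigma\in M$, and its order type is $\lambda=k(\bar\lambda)$.

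Every element of $\kappa\times\sigma^{<\omega}$ is $k(x)$ for some $x\in\kappa\times\lambda^{<\omega}$. Since $|\mathbb C|\leq\kappa$ and $\mathbb L$ is $\kappa^+$-closed, for densely many $r\in\mathbb L$ there is a set $y\subseteq\lambda$ in $N$, of size at most $\kappa$, such that $(1,r)\Vdash\dot F(x)\in y$. Taking such an $r$ in $L$, we get
\[(1,q)\Vdash k(\dot F)(k(x))\in k(y)=k[y]\subseteq\sigma.\]

Finally, let $C$ be club in $\sup\sigma$. The limit ordinals $\alpha<\lambda$ with $\sup k[\alpha]\in C$ form a club in $V$, so one of them is in $T$. This $\alpha$ has cofinality less than $\kappa$ in $N$ as well, so $k(\alpha)=\sup k[\alpha]$. Thus $k(\alpha)\in C\cap k(T)\cap\sigma$.
\end{proof}

\section{Delta Reflection at $\aleph_{\omega^2+1}$}\label{section: delta}

We now prove Theorem \ref{theorem: main}. We first isolate the configuration which stands in for an $\omega$-sequence of supercompact cardinals, and show that it yields a model of $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$. Then we produce this configuration from a single $\kappa^{+\omega+1}$-supercompact cardinal.

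\begin{definition}\label{definition: chain}
A \emph{supercompact chain} in a model $P_0$ consists of inner models $P_0\supseteq P_1\supseteq\dots\supseteq W$ and an increasing sequence $\langle\kappa_n\mid n<\omega\rangle\in P_0$ with the properties below. Here $\mu=\sup_n\kappa_n$ and $\lambda=(\mu^+)^W$.
\begin{enumerate}
\item\label{chain: definable} $W$ and $\langle P_k\mid k\geq n\rangle$ are definable in $P_n$, and $(\lambda^+)^W=(\lambda^+)^{P_0}$.
\item\label{chain: supercompact} In $P_n$, $\GCH$ holds, $\lambda=\kappa_n^{+\omega+1}$ and $\kappa_n$ is $\lambda$-supercompact.
\item\label{chain: closure} $W$ is closed under $(\kappa_n^{+n+1})^{P_n}$-sequences in $P_n$.
\item\label{chain: generic} $P_n$ contains a $P_{n+1}$-generic filter for $\Col(\kappa_n^{+n+2},{<}\kappa_{n+1})^{P_{n+1}}$.
\item\label{chain: clubs} If $\langle C_n\mid n<\omega\rangle\in P_0$ and each $C_n\in P_n$ is club in $\lambda$, then there is a club $C\subseteq\lambda$ in $W$, each of whose members lies in $C_n$ for all large $n$.
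\end{enumerate}
\end{definition}

Note that in $W$ each $\kappa_n$ is inaccessible and $\mu$ has cofinality $\omega$.

\begin{theorem}\label{theorem: chain to delta}
If there is a supercompact chain in $P_0$, then some generic extension of $P_0$ has an inner model in which $\mu=\aleph_{\omega^2}$, $\lambda=\aleph_{\omega^2+1}$, $\GCH$ holds below $\lambda$, and $\Delta_{\mu,\lambda}$ holds.
\end{theorem}
\begin{proof}
Until further notice all choices are made in $P_0$. For each $n$, choose a normal fine measure on $\power_{\kappa_n}(\lambda)$ in the sense of $P_n$, and let $D_n$ be the derived normal measure on $\kappa_n$. In $P_n$ it has size $\kappa_n^+$, so by (\ref{chain: closure}) each $D_n$ is in $W$, and so is the sequence $\langle D_n\mid n<\omega\rangle$. Moreover, $D_n$ is a normal measure in every model between $W$ and $P_n$.

Let $e_0$ be the identity, and let $e_{n+1}$ be the ultrapower embedding of $P_n$ by the product $D_0\otimes\dots\otimes D_n$. The models $W$ and $P_k$, for $k\geq n$, are closed under $\kappa_n$-sequences in $P_n$. So the restriction of $e_{n+1}$ to any of them is its own ultrapower embedding by this product. Put
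\[W_n=e_n(W),\qquad Q_n=e_n(P_n),\qquad N_n=e_{n+1}(P_n).\]
Then $W_{n+1}=\Ult(W_n,e_n(D_n))$, $N_n=\Ult(Q_n,e_n(D_n))$, and
\[W_{n+1}\subseteq Q_{n+1}\subseteq N_n\subseteq Q_n.\]
The map $e_n$ fixes $\kappa_k$ for $k\geq n$, since $\kappa_k$ is inaccessible in $W$. Let $\theta_n=e_{n+1}(\kappa_n)$, so that $\kappa_n<\theta_n<\kappa_{n+1}$.

The models $W_n$ form a diagonal iteration of $W$ with $\rho_n=\kappa_n$. Let $e_\omega\colon W\to W_\omega$ be its limit and let $W^*=W_\omega[\langle\kappa_n\mid n<\omega\rangle]$. We have $e_\omega(\mu)=\sup_n\theta_n=\mu$. Since $W_\omega\subseteq W$, it follows that $e_\omega$ fixes $\lambda$ and $\lambda^+$, and hence so does each $e_n$. In particular, in $W_\omega$ the cardinal $\mu$ is singular and the next two cardinals are $\lambda$ and $\lambda^+$. By elementarity, the assumptions of Section \ref{section: supercompact} hold in $Q_n$, with $\kappa=\kappa_n$, $D=e_n(D_n)$, $N=N_n$ and $i(\kappa)=\theta_n$.

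\begin{claim}\label{claim: closure}
$W^*$ is closed under $\kappa_n$-sequences in $Q_n$ and under $\theta_n$-sequences in $N_n$.
\end{claim}
\begin{proof}
By (\ref{chain: closure}) and elementarity, $W_n$ is closed under $\kappa_n$-sequences in $Q_n$, and $W_{n+1}$ is closed under $\theta_n$-sequences in $N_n$. Now apply Lemma \ref{lemma: closure}, using $\theta_n<\kappa_{n+1}$.
\end{proof}

In particular, $W^*$ and all of the $Q_n$ are closed under $\omega$-sequences in $Q_0=P_0$.

\begin{claim}\label{claim: clubs}
If $\langle C_n\mid n<\omega\rangle\in P_0$ and each $C_n\in Q_n$ is club in $\lambda$, then $\bigcup_nC_n$ includes a club which belongs to $W^*$.
\end{claim}
\begin{proof}
Fix $m<\omega$. By (\ref{chain: definable}) and (\ref{chain: clubs}), $P_m$ satisfies that for every sequence of clubs indexed by $n\geq m$, whose $n$th term is in $P_n$, the union of the sequence includes a club from $W$. By elementarity, $Q_m$ satisfies the same statement about the models $e_m(P_n)$ and $W_m$.

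For $n\geq m$, the model $Q_n=e_n(P_n)$ is an internal iterated ultrapower of $e_m(P_n)$, so $C_n\in e_m(P_n)$. Also $\langle C_n\mid n\geq m\rangle\in Q_m$. Thus there is a club $B_m\in W_m$ with $B_m\subseteq\bigcup_nC_n$.

Apply Lemma \ref{lemma: clubs} to the iteration $\langle W_m\mid m<\omega\rangle$ and the clubs $B_m$. We obtain countably many clubs in $W_\omega$, whose intersection $C$ belongs to $W^*$. Every ordinal below $\lambda$ has cofinality less than $\mu$ in $W_\omega$, so $C\subseteq\bigcup_mB_m$.
\end{proof}

We turn to the collapses. Working in $W^*$, let $\lambda_n=\kappa_n^{+\omega+1}$ and
\[\mathbb L_n=\Col(\lambda_n^+,{<}\theta_n),\qquad\mathbb K_n=\Col(\theta_n^{+n+2},{<}\kappa_{n+1}),\]
\[\mathbb C_0=\Col(\omega_1,{<}\kappa_0),\qquad\mathbb C_{n+1}=\mathbb C_n\times\mathbb L_n\times\mathbb K_n.\]
By Claim \ref{claim: closure}, $N_n$ computes the same $\lambda_n$ and $\mathbb L_n$, and $Q_{n+1}$ computes the same $\mathbb K_n$. In $Q_n$, the poset $\mathbb C_n$ has size $\kappa_n$ and is $\kappa_n$-cc.

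Applying $e_{n+1}$ to (\ref{chain: generic}), we get a filter $K_n\in N_n$ which is $Q_{n+1}$-generic for $\mathbb K_n$. As in Section \ref{section: supercompact}, there is a filter $L_n\in Q_n$ which is $N_n$-generic for $\mathbb L_n$. Having chosen these filters in $P_0$, let $G_0$ be $P_0$-generic for $\mathbb C_0$, and let $G_{n+1}=G_n\times L_n\times K_n$.

By induction, $G_n$ is $Q_n$-generic. Indeed, if it is, then it is generic over $N_n[L_n]\subseteq Q_n$. So $G_n\times L_n$ is generic over $N_n\supseteq Q_{n+1}[K_n]$, and $G_{n+1}$ is $Q_{n+1}$-generic by the product lemma. This also shows that
\[Q_{n+1}[G_{n+1}]\subseteq N_n[G_n\times L_n]\subseteq Q_n[G_n].\]

Our model is
\[R=W^*[G_0,\langle L_n,K_n\mid n<\omega\rangle].\]
The sequence $\langle L_k,K_k\mid k\geq n\rangle$ belongs to $Q_n$, by closure under $\omega$-sequences. So $W^*[G_n]\subseteq R\subseteq Q_n[G_n]$ for every $n$.

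\begin{claim}
In $R$, $\mu=\aleph_{\omega^2}$, $\lambda=\aleph_{\omega^2+1}$ and $\GCH$ holds below $\lambda$.
\end{claim}
\begin{proof}
By Claim \ref{claim: closure}, $W^*$ and $Q_n$ have the same nice $\mathbb C_n$-names for subsets of $\kappa_n$. So $R$ and $Q_n[G_n]$ have the same subsets of $\kappa_n$. The latter model is an extension of a model of $\GCH$ by a finite product of Levy collapses. Hence $\GCH$ holds in $R$ below $\mu$, and the cardinals of $R$ between $\omega_1$ and $\mu$ are
\[\kappa_n^{+\xi}\quad(\xi\leq\omega+2)\qquad\text{and}\qquad\theta_n^{+k}\quad(k\leq n+2),\]
for $n<\omega$, as computed in $W^*$. They have order type $\omega^2$.

The next two cardinals after $\mu$ in $W_\omega$ are $\lambda$ and $\lambda^+$, and both are cardinals in $P_0[G_0]\supseteq R$. So they are the next two cardinals in $R$. Finally, $\mu$ has at most $\lambda$ subsets in $P_0[G_0]$, so $2^\mu=\lambda$ in $R$.
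\end{proof}

It remains to verify $\Delta_{\mu,\lambda}$. In $R$, let $S\subseteq\lambda$ be stationary and let $\mathfrak A$ be an algebra on $\lambda$ with $\nu<\mu$ operations. We may assume that all members of $S$ have the same infinite cofinality $\tau<\mu$ in $R$. Fix $m$ with $\nu,\tau<\kappa_m$.

We claim that $S$ is stationary in $Q_n[G_n]$ for some $n\geq m$. Otherwise, by the chain condition of $\mathbb C_n$, for each $n\geq m$ there is a club $C_n\in Q_n$ which is disjoint from $S$. Let $C_n=C_m$ for $n<m$. We choose these clubs in $P_0[G_0]$, and since $\mathbb C_0$ is countably closed the sequence belongs to $P_0$. By Claim \ref{claim: clubs}, $S$ is disjoint from a club in $W^*\subseteq R$, a contradiction.

Fix such an $n$. Both $S$ and $\mathfrak A$ belong to $N_n[G_n\times L_n]$. Let $\dot S\in N_n$ be a name for $S$. Then $S$ is the union of the sets
\[T_s=\{\alpha<\lambda\mid s\Vdash\check\alpha\in\dot S\}\in N_n,\qquad s\in G_n\times L_n.\]
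There are fewer than $\lambda$ of them, so one of them, say $T$, is stationary in $Q_n[G_n]$ and hence in $Q_n$. The members of $T$ have cofinality less than $\kappa_n$ in $Q_n[G_n]$. Since $\mathbb C_n$ is $\kappa_n$-cc, the same is true in $Q_n$.

Apply Lemma \ref{lemma: local reflection} in $Q_n$. We obtain a subalgebra $\sigma\in N_n$ of $\mathfrak A$, of order type $\lambda_n$, such that in $N_n[G_n\times L_n]$ the cardinal $\lambda_n$ is regular and $T\cap\sigma$ is stationary in $\sup\sigma$. As $\lambda_n<\theta_n$, Claim \ref{claim: closure} gives $\sigma\in W^*\subseteq R$. Since $T\subseteq S$ and $R\subseteq N_n[G_n\times L_n]$, in $R$ the cardinal $\lambda_n$ is regular and $S\cap\sigma$ is stationary in $\sup\sigma$.
\end{proof}

We now construct a supercompact chain.

\begin{theorem}\label{theorem: existence of chain}
Assume $\GCH$ and let $\kappa$ be $\kappa^{+\omega+1}$-supercompact. Then there is a supercompact chain in some generic extension.
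\end{theorem}
\begin{proof}
Let $\mu=\kappa^{+\omega}$ and $\lambda=\mu^+$. We may assume that $V$ satisfies the conclusion of Lemma \ref{lemma: indestructible}. For each $n$, fix a normal fine measure $U_n$ on $\power_\kappa(\kappa^{+n+1})$. Consider the diagonal iteration given by $M_0=V$ and $M_{n+1}=\Ult(M_n,j_n(U_n))$. We use the notation of Section \ref{section: iterations}, so that
\[\kappa_n=j_n(\kappa),\qquad\rho_n=j_n(\kappa^{+n+1})=(\kappa_n^{+n+1})^{M_n}.\]
For $n<k$, the map $j_{n,k}$ is the ultrapower embedding of $M_n$ by $j_n(U_n\otimes\dots\otimes U_{k-1})$. It maps $j_n(\kappa^{+k+1})$ to $\rho_k$, and so
\begin{equation}\label{equation: covering}\tag{$*$}
j_{n,\omega}[j_n(\kappa^{+k+1})]\subseteq z_k.
\end{equation}

\begin{claim}\label{claim: fixed points}
$\sup_n\kappa_n=\mu$, each $j_n$ fixes $\mu$, and $j_\omega$ fixes $\lambda$ and $\lambda^+$. In $M^*$, the next two cardinals after $\mu$ are $\lambda$ and $\lambda^+$.
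\end{claim}
\begin{proof}
The map $j_n$ is an ultrapower embedding by an ultrafilter on a set of size less than $\mu$, and $\mu$ is a strong limit of cofinality $\omega$. So $j_n(\mu)=\mu$. Since $\kappa^{+n+1}\leq\rho_n<\kappa_{n+1}<\mu$, we have $\sup_n\kappa_n=\mu$.

By (\ref{equation: covering}), $j_\omega(\mu)=\bigcup_kz_k$. Each $z_k$ has order type $\rho_k$, so $j_\omega(\mu)$ has size $\mu$ in $M^*$. The ordinals $j_\omega(\lambda)\geq\lambda$ and $j_\omega(\lambda^+)\geq\lambda^+$ are the next two cardinals of $M_\omega$ after $j_\omega(\mu)<\lambda$. So they are equal to $\lambda$ and $\lambda^+$, and the claim follows.
\end{proof}

Let
\[E=\{\alpha<\lambda\mid\cf^{M_\omega}\alpha<\mu\}.\]
Let $\mathbb A$ be the poset of closed bounded subsets of $\lambda$ which are included in $E$ and belong to $M^*$, ordered by end extension. It belongs to every $M_n$ and has size $\lambda$ there.

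\begin{claim}\label{claim: dense closed}
In $M_n$, the poset $\mathbb A$ has a dense $\rho_n^+$-directed closed subset.
\end{claim}
\begin{proof}
Let $B\in M_n$ be the club of limit ordinals $\alpha<\lambda$ with $j_{n,\omega}[\alpha]\subseteq\alpha$. We check that $B\subseteq E$. Given $\alpha\in B$, let $f\colon\tau\to\alpha$ be a cofinal map in $M_n$ with $\tau<\mu$. Take $k>n$ with $\tau\leq j_n(\kappa^{+k+1})$. By (\ref{equation: covering}), the set $\alpha\cap j_{n,\omega}(f)[z_k]$ contains $j_{n,\omega}(f(\xi))$ for every $\xi<\tau$, so it is cofinal in $\alpha$. This set belongs to $M_\omega$, where it has size at most $\rho_k<\mu$. So $\alpha\in E$.

The conditions whose maximum lies in $B$ are therefore dense. A directed set of at most $\rho_n$ such conditions in $M_n$ is a chain, and it belongs to $M^*$ by Lemma \ref{lemma: closure}. The closure of its union is a condition whose maximum lies in $B$.
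\end{proof}

Closure alone does not show that $\mathbb A$ preserves $\lambda$ over $V$, since $M^*$ need not contain the longer chains from $V$. The next claim overcomes this by pulling back the closure which is available at later stages of the iteration.

\begin{claim}\label{claim: quotient}
For $n<k$, there is $\mathbb Y\in M_n$ which is a $j_n(\kappa^{+k+1})$-quotient in $M_n$, such that $\mathbb A=j_{n,k}(\mathbb Y)$. Consequently, in $M_n$ the poset $\mathbb A$ is a $\rho$-quotient for every $\rho<\mu$.
\end{claim}
\begin{proof}
In $M_k$, the tail of the iteration is definable from $j_k(\langle U_m\mid m\geq k\rangle)$. Hence $M_\omega$, $M^*=M_\omega[\langle z_m\mid m\geq k\rangle]$, $E$ and $\mathbb A$ are definable in $M_k$ from this parameter together with $\mu=j_k(\mu)$ and $\lambda=j_k(\lambda)$. So $\mathbb A$ is in the range of $j_k$, and in particular $\mathbb A=j_{n,k}(\mathbb Y)$ for some $\mathbb Y\in M_n$.

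By Claim \ref{claim: dense closed}, $\mathbb A$ is a $\rho_k$-quotient in $M_k$. By elementarity, $\mathbb Y$ is a $j_n(\kappa^{+k+1})$-quotient in $M_n$. By Lemma \ref{lemma: quotient}, applied in $M_n$, so is $\mathbb A$. As $k$ varies, the cardinals $j_n(\kappa^{+k+1})$ are cofinal in $\mu$.
\end{proof}

Define $\mathbb A_0=\mathbb A$ and $\mathbb A_{n+1}=j_{n,n+1}(\mathbb A_n)\times\mathbb A$. By induction, using elementarity and the last three claims, the following holds in $M_n$. The poset $\mathbb A_n$ has size $\lambda$, it has a dense $\kappa_n$-directed closed subset, and each of its factors is a $\rho$-quotient for all $\rho<\mu$. So it adds no sequences of ordinals of length less than $\mu$, and since $\mu$ is singular it adds none of length $\mu$.

Let $H\subseteq\mathbb A$ be $V$-generic. Then $\bigcup H$ is a club in $\lambda$ which is included in $E$. Define $H_0=H$ and $H_{n+1}=j_{n,n+1}(H_n)\times H$, where $j_{n,n+1}(H_n)$ is the filter generated by $j_{n,n+1}[H_n]$.

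\begin{claim}
$H_n$ is $M_n$-generic for $\mathbb A_n$.
\end{claim}
\begin{proof}
Suppose that this holds for $n$, and work in $M_n$. The last factor of $\mathbb A_n$ is $\mathbb A$. By Claim \ref{claim: quotient} we can write $\mathbb A_n=\mathbb X\times j_{n,n+1}(\mathbb Y)$, where $\mathbb X$ and $\mathbb Y$ are $\rho_n$-quotients. (If $n=0$, then $\mathbb X$ is trivial.) The set $\power_{\kappa_n}(\rho_n)$ has size $\rho_n$, and by fineness so does every set in $j_n(U_n)$. So $j_n(U_n)$ is isomorphic to a uniform ultrafilter on $\rho_n$. The last factor of $H_n$ is $H$, and Lemma \ref{lemma: mutual genericity} says that $j_{n,n+1}(H_n)\times H$ is $M_{n+1}$-generic.
\end{proof}

Let $P_n=M_n[H_n]$. For $n\leq k<\omega$, the set $j_{n,k}[H_n]$ generates a factor of $H_k$, and this factor is $M_k$-generic. Every dense set in $M_\omega$ is the image of one in some $M_k$. So $j_{n,\omega}[H_n]$ generates an $M_\omega$-generic filter $H_n^\omega$, and $j_{n,\omega}$ extends to an elementary embedding from $P_n$ to $M_\omega[H_n^\omega]$. Let
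\[W=M^*[H,\langle H_n^\omega\mid n<\omega\rangle].\]
We verify the clauses of Definition \ref{definition: chain}.

(\ref{chain: definable}) From $H_n$ and the tail of the iteration, $P_n$ can define $H$ and the sequences $\langle H_k\mid k\geq n\rangle$ and $\langle H_k^\omega\mid k\geq n\rangle$. For $k<n$, the filter $H_k^\omega$ is a factor of $H_n^\omega$. So $W$ and $\langle P_k\mid k\geq n\rangle$ are definable in $P_n$. Forcing with $\mathbb A$ over $V$ preserves cardinals, so by Claim \ref{claim: fixed points} the next two cardinals of $W$ after $\mu$ are $\lambda$ and $\lambda^+$.

(\ref{chain: supercompact}) By elementarity, $\lambda=(\kappa_n^{+\omega+1})^{M_n}$ and the conclusion of Lemma \ref{lemma: indestructible} holds for $\kappa_n$ in $M_n$. It applies to a dense subset of $\mathbb A_n$. This poset has size $\lambda$ and adds no $\mu$-sequences, so it preserves cardinals and $\GCH$.

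(\ref{chain: closure}) Every $\rho_n$-sequence of ordinals in $P_n$ lies in $M_n$, and hence in $M^*$ by Lemma \ref{lemma: closure}.

(\ref{chain: generic}) The models $M_n$ and $M_{n+1}$ agree that $\kappa_n^{+n+2}=\rho_n^+$. The poset $\Col(\rho_n^+,{<}\kappa_{n+1})^{M_{n+1}}$ is $\rho_n^+$-closed in $M_n$. It has $\kappa_{n+1}$ maximal antichains in $M_{n+1}$, and $|\kappa_{n+1}|=\rho_n^+$ in $M_n$. So $M_n$ contains an $M_{n+1}$-generic filter for it. This is enough, since $M_{n+1}$ and $P_{n+1}$ have the same subsets of $\kappa_{n+1}$.

(\ref{chain: clubs}) Given the clubs $C_n$, define $C_n'$ as in Lemma \ref{lemma: clubs}. Each $j_{n,\omega}(C_n')$ belongs to $M_\omega[H_n^\omega]\subseteq W$, and $W$ is closed under $\omega$-sequences in $P_0$. So
\[C=\Big(\bigcup H\Big)\cap\bigcap_{n<\omega}j_{n,\omega}(C_n')\]
is a club in $W$. Since $C\subseteq E$, Lemma \ref{lemma: clubs} shows that each member of $C$ lies in $C_n$ for all large $n$.
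\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
By Theorems \ref{theorem: existence of chain} and \ref{theorem: chain to delta}, there is a model of $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ in which $\GCH$ holds below $\lambda=\aleph_{\omega^2+1}$. The standard class forcing for $\GCH$ from $\lambda$ onwards adds no subsets of $\lambda$, so it preserves the principle. The statement about groups follows from Fact \ref{fact: freeness}.
\end{proof}

\begin{remark}
In the final model, one subalgebra can be found for any finite number of stationary sets. Indeed, the models $Q_n[G_n]$ decrease, so a single $n$ works for all of the sets, and the witness $k[\lambda]$ in Lemma \ref{lemma: local reflection} does not depend on $T$.
\end{remark}

Theorem \ref{theorem: main} gives an upper bound, and we do not know the exact consistency strength.

\begin{question}
Is $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ consistent relative to a cardinal $\kappa$ which is $\kappa^+$-supercompact?
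\end{question}

Magidor and Shelah also constructed, from infinitely many supercompact cardinals, a model in which an abelian group of any size is free as soon as all of its subgroups of size less than the first fixed point of the $\aleph$-function are free.

\begin{question}
Does one supercompact cardinal suffice for this global statement?
\end{question}

\end{document}
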